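# SHARP DIMENSION OF INERTIAL MANIFOLDS OF NAVIER–STOKES EQUATIONS ON THE SPHERE

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns the size of the inertial form of the Navier–Stokes equations on the two-dimensional sphere. For every square integrable force, a normally hyperbolic inertial manifold of dimension at most $\exp(cG)$ is constructed, where $G\ge1$ is a bound for the Grashof number. This estimate is shown to be optimal, up to the value of $c$, in every Sobolev class of forces. In particular the dimension of such manifolds admits no bound which is polynomial in the Grashof numbers.

## Introduction

When a dissipative equation has an inertial manifold, each of its orbits is followed, up to an exponentially small error, by an orbit of a finite system of ordinary differential equations, the inertial form. The dimension of the manifold is the number of equations in this system. For a fluid one would like to know how it depends on the physical parameters.

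The existence theory of Foias, Sell and Temam [FST] rests on a spectral gap condition which the Navier–Stokes equations violate. Following Kwak [K], Temam and Wang [TW] embedded the equations on the sphere in a reaction–diffusion system. They announced an inertial form of dimension
$$N\le c\,[G_0^5G_4^5+G_0^{60}]^2,\tag{0.1}$$
where $G_s$ is the Grashof number built on the $H^s$ norm of the force. However, the linear part of the embedded system has Jordan cells, and the gap condition used in [K] and [TW] is not valid in that case; see Kostianko and Zelik [KZ2]. Existence on the sphere was settled only very recently by Ingimarson, Kukavica and Xu [IKX]. For any $L^2$ force they obtain an inertial manifold over the spherical harmonics of degree at most $n$, for all sufficiently large $n$. Their theorem does not say how large $n$ must be, and it leaves (0.1) undecided.

Here we determine the true order of the dimension. Let $N_s(G)$ be the least $N$ such that the equations have a normally hyperbolic inertial manifold of dimension $N$ whenever $G_s\le G$. We prove that, for every $s\ge0$ and all large $G$,
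$$e^{c(s)G}\le N_s(G)\le e^{cG},\qquad c(s)>0 .\tag{0.2}$$
The upper bound requires only $f\in L^2$. The lower bound shows that no estimate of the type (0.1) holds for these manifolds. For manifolds which are graphs over the low harmonics, the exponential growth occurs for one fixed explicit force as the viscosity tends to zero.

For the upper bound we remove the part of the transport operator which changes the degree of a harmonic. What remains is skew-symmetric and commutes with the Laplacian. This mechanism is that of [IKX], and it goes back to Weinstein's averaging [W] and to the one-dimensional changes of variables in [Ku], [KZ1]. We apply it only to a linear problem, in weighted spaces of trajectories as in [M]. In this way we need nothing but an enstrophy bound, which is why the exponent is linear in $G$.

For the lower bound we linearize at a zonal flow. Spectral obstructions at stationary points, including parity arguments, are due to Mallet-Paret, Sell and Shao [MSS] and Romanov [R]. Our flow has a jump in a high derivative at the equator. The wave reflected by the jump is amplified by a factor $e^{cG}$, and this pushes eigenvalues off the real axis up to exponentially high degrees. A related loss of real spectrum for nonanalytic Schrödinger potentials was observed in [BHM].

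The plan is the following. Section 1 fixes the setting. Section 2 contains the linear estimate, from which the manifolds are built in Section 3. The spectrum at a zonal flow is studied in Section 4, and (0.2) is proved in Section 5. Section 6 gives lower bounds for infinitely differentiable and for analytic forces.

## 1. The Equations on $S^2$

On the unit sphere $S^2\subset\mathbb R^3$ we consider
$$u_t+\nabla_uu+\nabla p-\nu\Delta u=f,\qquad \operatorname{div}u=0,\tag{1.1}$$
where $\Delta$ is the Hodge Laplacian and $f\in L^2$ is divergence free and independent of time. For a scalar function we set $\operatorname{curl}\psi=\nabla\psi\times x$.

Let $H$ be the space of real $L^2$ functions with mean zero, with norm $|\cdot|$, and let $A=-\Delta$ on scalars. Its eigenvalues are $\lambda_k=k(k+1)$, and $\Pi_k$ denotes the projector onto the harmonics of degree $k$. We write $P_n=\sum_{k\le n}\Pi_k$ and $Q_n=I-P_n$, so that $\dim P_nH=n(n+2)$.

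Measuring velocity in units of $\nu$ and time in units of $1/\nu$, we obtain for the vorticity
$$\zeta_t+A\zeta+u\cdot\nabla\zeta=F,\qquad u=\operatorname{curl}A^{-1}\zeta,\qquad F=\nu^{-2}\operatorname{curl}f.\tag{1.2}$$
The Grashof numbers are
$$G_s=\nu^{-2}\|f\|_{H^s}=|A^{(s-1)/2}F|,\qquad s\ge 0 ,$$
and $G_0\le G_s$. Multiplying (1.2) by $\zeta$ gives
$$\frac d{dt}|\zeta|^2+|\nabla\zeta|^2\le G_0^2 .\tag{1.3}$$

We use the following classical facts (cf. [T], [H]). Equation (1.2) generates a semigroup $S(t)$ of Fréchet differentiable maps of $H$. It has a stationary solution and a global attractor $\mathcal A$. By (1.3), $|\zeta|^2\le G_0^2/2$ on $\mathcal A$.

**Definition 1.1.** Let $\mathcal M\subset H$ contain $\mathcal A$. Suppose that near each of its points $\mathcal M$ coincides with the graph of a Lipschitz map from some $N$-dimensional subspace into its orthogonal complement. We call $\mathcal M$ a *normally hyperbolic inertial manifold* of dimension $N$ if there are an open set $\mathcal O\supset\mathcal A$ and constants $C$ and $0\le\alpha<\beta$ such that, for all $t\ge0$, we have $S(t)(\mathcal M\cap\mathcal O)\subset\mathcal M$ and
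$$|S(t)\zeta_1-S(t)\zeta_2|\ge C^{-1}e^{-\alpha t}|\zeta_1-\zeta_2|,\qquad \forall\,\zeta_1,\zeta_2\in\mathcal M\cap\mathcal O,\tag{1.4}$$
$$\operatorname{dist}(S(t)\zeta,\mathcal M)\le Ce^{-\beta t}\operatorname{dist}(\zeta,\mathcal M),\qquad\forall\,\zeta\in\mathcal O.\tag{1.5}$$
We say that $\mathcal M$ is a *graph of degree $n$* if it is the graph of a Lipschitz map from an open subset of $P_nH$ into $Q_nH$.

Thus the attraction towards $\mathcal M$ is faster than any contraction inside $\mathcal M$. No restriction is placed on $C$, on $\beta-\alpha$, or on the Lipschitz constants.

In Sections 2 and 3 the letters $c,c_0,c_1,\dots$ denote positive absolute constants.

## 2. The Linear Problem

### 2.1. Estimates for the Transport Operator

In this section operators act on the complex space $L^2(S^2)$, constants included. Let $n\ge4$ and $|\sigma-(n+1)|\le\frac14$. We set $\theta=\sigma^2-\frac14$ and
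$$\Lambda=(A+\tfrac14)^{1/2}=\sum_k(k+\tfrac12)\Pi_k,\qquad X=\Lambda-\sigma,\qquad Y=(\Lambda+\sigma)^{-1/2}.$$
Then $|X|\ge\frac14$, and
$$W:=|A-\theta|^{1/2}=|X|^{1/2}Y^{-1}\ge1 .$$
With each $\zeta\in H$ we associate the skew-symmetric operators
$$B(\zeta)=(\operatorname{curl}A^{-1}\zeta)\cdot\nabla,\qquad b(\zeta)=YB(\zeta)Y,\qquad \mathcal B(\zeta)=W^{-1}B(\zeta)W^{-1}=|X|^{-1/2}b(\zeta)|X|^{-1/2}.$$
The part of $b$ which raises the degree by $j$ is $b_j=\sum_k\Pi_{k+j}\,b\,\Pi_k$. It satisfies $[X,b_j]=jb_j$.

We need the bilinear estimate of Burq, Gérard and Tzvetkov [BGT, Theorem 2]:
$$|(\Pi_lg)(\Pi_kg')|\le c\,(1+\min(l,k))^{1/4}|g|\,|g'|.\tag{2.1}$$

**Lemma 2.1.** *There is an absolute constant $r$ such that, if $|\zeta|,|\zeta'|\le\rho$ and $\ell\ge2$ is an integer, then*
$$\|b_j(\zeta)\|\le c\rho(1+|j|)^{-1/4},\qquad \|\mathcal B(\zeta)\|\le c\rho,\qquad\|\mathcal B(Q_\ell\zeta)\|\le c\rho\,\ell^{-1/8},\tag{2.2}$$
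$$\|b(P_\ell\zeta)\|\le c\rho(\log\ell)^{1/2},\qquad b_j(P_\ell\zeta)=0\ \text{ for }|j|>\ell+1,\tag{2.3}$$
$$\|[b_j(P_\ell\zeta),b_{j'}(P_\ell\zeta')]\|\le c\rho^2\ell^{\,r}n^{-1}.\tag{2.4}$$

**Proof.** *Step 1.* Let $a_1,a_2,a_3$ be the Cartesian components of $\nabla A^{-1}\zeta$. Then $\|a_i\|_{H^1}\le c\rho$ and
$$B(\zeta)=\sum_ia_i\,(x\times\nabla)_i .$$
The fields $(x\times\nabla)_i$ preserve the harmonics of degree $k$ and have norm $k$ on them. Multiplication by $\Pi_la_i$ changes the degree by at most $l$. Hence (2.1) and the Cauchy–Schwarz inequality give
$$\|\Pi_kB(\zeta)\Pi_{k'}\|\le ck'\sum_i\sum_{l\ge|k-k'|}(1+l)^{1/4}|\Pi_la_i|\le c\rho k'(1+|k-k'|)^{-1/4}.$$
By skew-symmetry the factor $k'$ can be replaced by $\min(k,k')$. Therefore
$$\|\Pi_kb(\zeta)\Pi_{k'}\|\le c\rho(1+|k-k'|)^{-1/4}.$$

A harmonic of degree $l$ in $\zeta$ contributes only the degrees $l\pm1$ to $a_i$. This gives the second assertion in (2.3). It also shows that for $Q_\ell\zeta$ the sum above is restricted to $l\ge\ell$, so that
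$$\|\Pi_kb(Q_\ell\zeta)\Pi_{k'}\|\le c\rho\,\ell^{-1/8}(1+|k-k'|)^{-1/8}.$$
By Young's inequality with exponents $\frac{10}9,\frac{10}9,5$,
$$\sum_{k,k'}|k+\tfrac12-\sigma|^{-1}\,|k'+\tfrac12-\sigma|^{-1}(1+|k-k'|)^{-1/4}\le c .$$
The squared norm of an operator is at most the sum of the squared norms of its blocks, and (2.2) follows.

*Step 2.* Let $B=B(P_\ell\zeta)$, with velocity $u$. Both $B\Lambda^{-1}$ and $\Lambda^{-1}B$ have norm at most $\|u\|_{L^\infty}$. By interpolation, so does $\Lambda^{-1/2}B\Lambda^{-1/2}$. Moreover
$$\|u\|_{L^\infty}\le c\sum_i\sum_{l\le\ell+1}(1+l)^{1/2}|\Pi_la_i|\le c\rho(\log\ell)^{1/2},$$
where the $a_i$ now correspond to $P_\ell\zeta$. This proves (2.3).

*Step 3.* Put $B_s=e^{is\Lambda}Be^{-is\Lambda}$ and $B'=B(P_\ell\zeta')$. The operator $\Lambda$ is a self-adjoint elliptic pseudodifferential operator of order one. By Egorov's theorem [Ta, Chap. VIII], the $B_s$ with $|s|\le2\pi$ form a bounded family of scalar pseudodifferential operators of order one. The same is then true of $[\Lambda,B_s]$ and $[B_s,B']$, so all these operators are bounded from $H^1$ to $L^2$.

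They depend linearly or bilinearly on the two smooth velocity fields. By the uniform boundedness principle, their norms are controlled by a fixed finite number of derivatives of each field. Each field therefore contributes a factor at most $c\rho\ell^{r/2}$, for some absolute $r$.

From $Y^2B'=B'Y^2-Y^2[\Lambda,B']Y^2$ and the same identity for $B_s$, we find
$$[YB_sY,YB'Y]=Y\big\{[B_s,B']-B_sY^2[\Lambda,B']+B'Y^2[\Lambda,B_s]\big\}Y^3 .$$
Since $\|\Lambda Y^2\|\le1$ and $\|Y\|^2\le1/n$, the norm of this operator is at most $c\rho^2\ell^r/n$. Finally $b_j=\frac1{2\pi}\int_0^{2\pi}e^{-ijs}YB_sY\,ds$ and $e^{is\Lambda}$ is unitary, so (2.4) follows by averaging. ∎

### 2.2. An Estimate in Space and Time

We denote by $\|\cdot\|$ also the norm of $L^2(\mathbb R;L^2(S^2))$. Let $\mathcal V$ and $\mathcal V'$ be the spaces with norms $\|Wz\|$ and $\|W^{-1}g\|$. The inverse $\mathcal G$ of $\partial_t+A-\theta$ is convolution with
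$$\Gamma(t)=e^{-t(A-\theta)}Q_n\quad(t>0),\qquad \Gamma(t)=-e^{-t(A-\theta)}P_n\quad(t<0).$$
By Plancherel's theorem $\|\mathcal Gg\|_{\mathcal V}\le\|g\|_{\mathcal V'}$.

**Theorem 2.1.** *There is $c_1$ with the following property. Let $\rho\ge1$, $n\ge e^{c_1\rho}$, and $B(t)=B(\zeta(t))$, where $\zeta:\mathbb R\to H$ is measurable and $|\zeta(t)|\le\rho$. Then*
$$\|z\|_{\mathcal V}\le e^{c_1\rho}\|z+\mathcal GBz\|_{\mathcal V},\qquad\forall\,z\in\mathcal V.\tag{2.5}$$

**Proof.** We use the time $\tau=2\sigma t$, with dual variable $\omega$. Since $A-\theta=2\sigma X\mu$ with $\mu=1+X/(2\sigma)>0$, we have to bound $I+\mathcal J\mathcal B(\zeta)$ from below in the norm $\|\cdot\|$, where
$$\mathcal J=W\mathcal GW=\frac{|X|\mu}{i\omega+X\mu}.$$
Let $\ell\ge2$ be an integer to be chosen later, and write $b=b(P_\ell\zeta(\tau))$ and $D=\partial_\tau+X$.

*Step 1. Averaging.* For $j\ne0$ let $\Xi_j$ be the bounded solution of $\Xi_j'+j\Xi_j=b_j$. Explicitly,
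$$\Xi_j(\tau)=\int_{-\infty}^\tau e^{-j(\tau-\tau')}b_j(\tau')\,d\tau'\quad(j>0),\qquad \Xi_j(\tau)=-\int_\tau^\infty e^{-j(\tau-\tau')}b_j(\tau')\,d\tau'\quad(j<0).$$
The finite sum $\Xi=\sum_{j\neq0}\Xi_j$ satisfies $[D,\Xi]=b-b_0$. By Lemma 2.1,
$$\|\Xi\|\le c\rho\sum_{j\ne0}|j|^{-5/4}\le c\rho,\qquad\|[\Xi,b-b_0]\|\le c\rho^2\ell^{\,r+2}n^{-1}.$$
It is essential that the first bound does not involve $\ell$.

The operator $e^\Xi$ preserves the domain of $D$, and
$$[D,e^\Xi]=\int_0^1e^{s\Xi}(b-b_0)e^{(1-s)\Xi}\,ds .$$
This differs from $e^\Xi(b-b_0)$ by at most $e^{\|\Xi\|}\|[\Xi,b-b_0]\|$ in norm. In the same way $\|[b_0,e^\Xi]\|\le e^{\|\Xi\|}\|[b_0,\Xi]\|$, which is also controlled by (2.4). Hence
$$\|(D+b_0)e^\Xi y-e^\Xi(D+b)y\|\le e^{c\rho}\ell^{\,r+2}n^{-1}\|y\|.$$

Now $b_0$ is skew-adjoint and commutes with $X$. Therefore
$$\operatorname{Re}\big((D+b_0)y,(\operatorname{sgn}X)y\big)=(|X|y,y),$$
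and so $\|(D+b_0)y\|\ge\frac14\|y\|$. We apply this to $e^\Xi y$. It follows that there is $c_0$ such that, for $n\ge e^{c_0\rho}\ell^{\,r+2}$ and $y$ in the domain of $D$,
$$\|y\|\le e^{c_0\rho}\|(D+b)y\|.\tag{2.6}$$

*Step 2. Insertion of the weights.* Let $\mathcal J_0=|X|D^{-1}$, whose norm is at most one, and let $g=z+\mathcal J_0\mathcal B(P_\ell\zeta)z$. The function
$$y=|X|^{-1/2}(z-g)=-D^{-1}b|X|^{-1/2}z$$
satisfies $(D+b)y=-b|X|^{-1/2}g$. Also $z=g-\mathcal J_0|X|^{-1/2}b\,(y+|X|^{-1/2}g)$. By (2.3) and (2.6),
$$\|z\|\le ce^{c_0\rho}\rho^2\log\ell\;\|z+\mathcal J_0\mathcal B(P_\ell\zeta)z\|.\tag{2.7}$$

*Step 3. Choice of $\ell$.* We have
$$\mathcal J-\mathcal J_0=\frac{i\omega|X|(\mu-1)}{(i\omega+X\mu)(i\omega+X)} .$$
The modulus of this multiplier is at most $\min(2,|X|/(2\sigma))\le(|X|/n)^{1/2}$. Together with (2.2) and (2.3), this gives
$$\|\mathcal J\mathcal B(\zeta)-\mathcal J_0\mathcal B(P_\ell\zeta)\|\le c\rho\big(\ell^{-1/8}+n^{-1/2}(\log\ell)^{1/2}\big)\le c\rho\,\ell^{-1/8}.$$
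Take $\ell=\lceil e^{c'\rho}\rceil$ with a large absolute constant $c'$. The product of the last bound with the constant in (2.7) is then at most $\frac12$, and (2.5) follows. ∎

## 3. Inertial Manifolds

### 3.1. The Prepared Equation

Let $G\ge\max(1,G_0)$ and $\rho=2G$. Fix a smooth function $\chi:\mathbb R_+\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We truncate only the transporting velocity:
$$\zeta_t+A\zeta+U(\zeta)\cdot\nabla\zeta=F,\qquad U(\zeta)=\chi(|\zeta|/\rho)\operatorname{curl}A^{-1}\zeta.\tag{3.1}$$
The map $U$ is Lipschitz from $H$ to $H^1$ with an absolute constant. The usual Galerkin and energy arguments give a continuous semigroup $\Sigma(t)$ on $H$, and (1.3) remains valid.

Consequently every ball centered at $0$ of radius at least $G$ is absorbing and positively invariant. On $\mathcal O=\{|\zeta|<G\}\supset\mathcal A$ we have $\Sigma(t)=S(t)$. Furthermore every solution satisfies, on any interval $I$ of length at most one,
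$$\int_{I\cap\{|\zeta(t)|\le\rho\}}|\nabla\zeta|^2\,dt\le2\rho^2.\tag{3.2}$$

We write $P=P_n$, $Q=Q_n$, and
$$\alpha=(n+\tfrac34)^2-\tfrac14,\qquad\beta=(n+\tfrac54)^2-\tfrac14.$$

**Lemma 3.1.** *There is $c_2$ such that the following holds for $n\ge\kappa:=e^{c_2G}$. Let $\zeta_1,\zeta_2$ solve (3.1) on $[t_1,t_2]$, except that $\zeta_1$ may jump by $v_0\in H$ at one interior time $t_0$. Then $v=\zeta_1-\zeta_2$ satisfies, for $\alpha\le\theta\le\beta$,*
$$\sup_{[t_1,t_2]}e^{\theta t}|v(t)|\le\kappa\big(e^{\theta t_1}|Qv(t_1)|+e^{\theta t_0}|v_0|+e^{\theta t_2}|Pv(t_2)|\big).\tag{3.3}$$

**Proof.** At each time let $\zeta_i$ be the solution with the smaller norm, and let $\zeta_j$ be the other one. For either choice of the indices, $z=e^{\theta t}v$ satisfies, away from $t_0$,
$$z_t+(A-\theta)z+Bz=g,\qquad B=U(\zeta_j)\cdot\nabla,\qquad g=-e^{\theta t}\big(U(\zeta_1)-U(\zeta_2)\big)\cdot\nabla\zeta_i .$$
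Extend $B$ and $g$ by zero outside $[t_1,t_2]$. By Duhamel's formula,
$$z=z^0+\mathcal G(g-Bz),\qquad z^0=\Gamma(t-t_1)Qz(t_1)+\Gamma(t-t_0)e^{\theta t_0}v_0-\Gamma(t-t_2)Pz(t_2).$$
We use this formula to extend $z$ to all of $\mathbb R$.

Let $d$ be the expression in parentheses in (3.3), and put
$$\|z\|_*^2=\sum_{k\in\mathbb Z}\ \operatorname*{ess\,sup}_{[k,k+1]}|z|^2 .$$
Direct calculation gives $\|z^0\|_{\mathcal V}+\|z^0\|_*\le cd$. Since $\big|\frac d{dt}|y|^2\big|\le2|Wy|\,|W^{-1}y_t|$, we also have $\|\mathcal Gg\|_*\le c\|g\|_{\mathcal V'}$. In particular $\|z\|_*$ is finite. By (2.2) and Theorem 2.1,
$$\|z\|_*\le c\big(d+\|g\|_{\mathcal V'}+\rho\|z\|_{\mathcal V}\big)\le e^{c\rho}\big(d+\|g\|_{\mathcal V'}\big).\tag{3.4}$$

It remains to estimate $g$. Because $H^{1/3}\subset L^3$, we have $\|\phi\|_{L^3}\le cn^{-1/6}|W\phi|$. Hölder's inequality with exponents $6,2,3$ then gives
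$$|W^{-1}g|\le cn^{-1/6}|\nabla\zeta_i|\,|z|.$$
Moreover $g=0$ when $|\zeta_i|>\rho$. Hence (3.2) yields $\|g\|_{\mathcal V'}\le c\rho n^{-1/6}\|z\|_*$. For $c_2$ large this term is absorbed by the left side of (3.4). ∎

### 3.2. Construction of the Manifold

**Theorem 3.1.** *Let $f\in L^2$, $G\ge\max(1,G_0)$ and $n\ge\kappa=e^{c_2G}$. There is a map $\Phi:PH\to QH$ with Lipschitz constant at most $\kappa$ whose graph $\mathcal M$ is invariant under $\Sigma(t)$ and is a normally hyperbolic inertial manifold of (1.2). For every $\zeta_0\in H$ there is $\xi_0\in\mathcal M$ such that*
$$|\Sigma(t)\zeta_0-\Sigma(t)\xi_0|\le\kappa e^{-\beta t}\operatorname{dist}(\zeta_0,\mathcal M),\qquad\forall\,t\ge0.\tag{3.5}$$

**Proof.** We follow the standard scheme based on two-point boundary value problems, which is also used in [IKX].

*Step 1.* Let $\mathcal M$ be the set of values $\zeta(0)$ of those solutions of (3.1) on $\mathbb R$ for which $|\zeta(t)|=O(e^{-\alpha t})$ as $t\to-\infty$. This set is invariant and contains $\mathcal A$. Apply (3.3) to two such solutions with $\theta>\alpha$, let $t_1\to-\infty$, and then let $\theta\downarrow\alpha$. We obtain
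$$|v(t)|\le\kappa e^{\alpha(t_2-t)}|Pv(t_2)|,\qquad t\le t_2 .$$
Thus $\mathcal M$ is a $\kappa$-Lipschitz graph over $P\mathcal M$, and (1.4) holds.

*Step 2.* We show that $P\mathcal M=PH$. Let $\zeta_*\in\mathcal A$ be stationary and let $T>0$. By (3.3), the continuous map $y\mapsto P\Sigma(T)(\zeta_*+y)$ of $PH$ into itself has a Lipschitz inverse on its range. The range is therefore closed. It is also open, by invariance of domain, and so the map is onto.

Hence for each $y\in PH$ there is a solution $\zeta^T$ on $[-T,\infty)$ with $Q\zeta^T(-T)=Q\zeta_*$ and $P\zeta^T(0)=y$. We use (3.3) first with $\theta=\alpha$ and then with $\theta=\beta$. For $-T\le t\le0$ and $T'\ge T$ this gives
$$|\zeta^T(t)-\zeta_*|\le\kappa e^{-\alpha t}|y-P\zeta_*|,\qquad e^{\beta t}|\zeta^T(t)-\zeta^{T'}(t)|\le\kappa^2e^{(\alpha-\beta)T}|y-P\zeta_*|.$$
So $\zeta^T$ converges, as $T\to\infty$, to a solution lying on $\mathcal M$ with $P\zeta(0)=y$.

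*Step 3.* Given $\zeta_0$, let $\xi$ be a solution on $\mathcal M$ with $|\zeta_0-\xi(0)|=\operatorname{dist}(\zeta_0,\mathcal M)$. Set $\zeta_1(t)=\xi(t)$ for $t<0$ and $\zeta_1(t)=\Sigma(t)\zeta_0$ for $t\ge0$. Let $\xi^T$ be the solution on $\mathcal M$ with $P\xi^T(T)=P\zeta_1(T)$. Then (3.3), with $\theta=\beta$, $t_0=0$, $t_2=T$ and $t_1\to-\infty$, gives
$$|\Sigma(t)\zeta_0-\xi^T(t)|\le\kappa e^{-\beta t}\operatorname{dist}(\zeta_0,\mathcal M),\qquad0\le t\le T.$$
The points $\xi^T(0)$ stay in a bounded, hence relatively compact, subset of $\mathcal M$. Any limit point $\xi_0$ as $T\to\infty$ satisfies (3.5), and (3.5) implies (1.5). ∎

The corresponding inertial form is the system of $n(n+2)$ equations
$$\frac{dy}{dt}+Ay+P\big[U(\zeta)\cdot\nabla\zeta\big]=PF,\qquad\zeta=y+\Phi(y).$$
Every solution of (1.2) eventually enters $\mathcal O$, and from then on it is tracked by a solution of this system.

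## 4. The Spectrum at a Zonal Flow

### 4.1. Preliminaries

From now on $\mu=x_3$, and $\varphi$ is the longitude. Let $\Omega\in C^5[-1,1]$ be odd, with $\Omega(\mu)/\mu>0$ on $[-1,1]$. The flow $\Omega(\mu)\partial_\varphi$ has vorticity $\bar\zeta=-((1-\mu^2)\Omega)'$. The function $K=\bar\zeta'/\Omega$ is even and of class $C^2$. We call $\Omega$ *admissible* if in addition
$$\int_{-1}^1(K-12)(1-\mu^2)^3\,d\mu>0.\tag{4.1}$$
Admissibility is an open condition on odd functions in $C^5$.

The profile
$$\Omega_0=\mu e^{-2\mu^2},\qquad\text{for which}\quad K=18-44\mu^2+16\mu^4,$$
is admissible, because the mean of $K$ with respect to the weight $(1-\mu^2)^3$ is $18-\frac{44}9+\frac{16}{33}>12$. We say that an admissible profile *has a jump of order $p$* if it is the sum of a $C^\infty$ function and $\varepsilon\mu|\mu|^{p-1}$, with $\varepsilon\ne0$ and $p\ge6$ even. For small $\varepsilon>0$, an example is
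$$\Omega=\mu e^{-2\mu^2}+\varepsilon\mu|\mu|^{p-1}.\tag{4.2}$$
In the rest of the article the constants may depend on $\Omega$.

Let $f_\Omega=\operatorname{curl}\bar\zeta$. If $\nu^{-2}f=Rf_\Omega$, then $R\bar\zeta$ is a stationary solution of (1.2). The linearized equation is $v_t+Lv=0$, with
$$L=A+R\,\Omega\,\partial_\varphi(I-KA^{-1}).$$
On functions of the form $v(\mu)e^{im\varphi}$ this operator reduces to
$$L_m=A_m+imR\,\Omega\,(I-KA_m^{-1}),\qquad A_m=-\frac d{d\mu}(1-\mu^2)\frac d{d\mu}+\frac{m^2}{1-\mu^2}.$$
We use these operators on $L^2(-1,1)$ for all *real* $m\ge1$, defining $A_m$ by its quadratic form. The form domain is independent of $m$. We have $A_m\ge m^2$, and $A_m^{-1}$ is compact and norm continuous in $m$. Let $d_m(\gamma)$ be the number of eigenvalues of $L_m$ with real part less than $\gamma$, counted with algebraic multiplicity.

Since $\Omega$ is odd and $K$ is even, $L_m$ commutes with the conjugation $v(\mu)\mapsto\overline{v(-\mu)}$. Its nonreal eigenvalues therefore occur in conjugate pairs. On the real Hilbert space fixed by this conjugation, an invertible operator $I-\mathcal K$ with $\mathcal K$ compact has a Leray–Schauder index. The index equals $(-1)^k$, where $k$ is the total algebraic multiplicity of the eigenvalues of $\mathcal K$ in $(1,\infty)$. It is multiplicative and locally constant [D, Chap. 2].

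If $\gamma\ge0$ is not an eigenvalue of $L_m$, then
$$\operatorname{ind}A_m^{-1}(L_m-\gamma)=(-1)^{d_m(\gamma)}.\tag{4.3}$$
To see this, take $a>\|L_m-A_m\|$ and factor the operator as
$$A_m^{-1}(L_m+a)\cdot\big[I-(\gamma+a)(L_m+a)^{-1}\big].$$
The segment joining the first factor to $I$ consists of invertible operators. The index of the second factor counts, modulo two, the real eigenvalues of $L_m$ below $\gamma$.

Let $e_m$ be the lowest eigenvalue of $A_m-K$. It is strictly increasing in $m$. Since $(1-\mu^2)^{3/2}$ is an eigenfunction of $A_3$ with eigenvalue $12$, condition (4.1) gives $e_3<0$.

Differentiating the definition of $\bar\zeta$, we find that $(A_1-K)\big[(1-\mu^2)^{1/2}\Omega\big]=0$. This eigenfunction has exactly one zero in $(-1,1)$, so $0$ is the second eigenvalue of $A_1-K$. Consequently, for $m\ge2$, all eigenvalues of $A_m-K$ other than the simple eigenvalue $e_m$ are positive.

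### 4.2. Wavenumbers up to $R^2$

**Lemma 4.1.** *Let $\Omega$ be admissible. There is $c_3>0$ such that the following holds. If $m$ is an integer with $2\le m\le c_3R^2$ and $e_m\ne0$, and if $0\le\gamma\le\lambda_{m+2}$, then $\gamma$ is not an eigenvalue of $L_m$ and*
$$(-1)^{d_m(\gamma)}=\operatorname{sgn}e_m.$$

**Proof.** *Step 1.* Let $T=A_m+imR\Omega-\gamma$, where for the moment $\gamma\le\lambda_{m+2}$ is any real number. Fix $M\ge1$ and suppose that $|v|=1$ and $|Tv|\le M$. Put $I_v^2=\int(1-\mu^2)|v'|^2d\mu$. The real part of $(Tv,v)$ and the imaginary part of $(Tv,\mu v)$ give
$$I_v^2\le5m+6+M,\qquad c\,mR\,|\mu v|^2\le M+I_v .$$
Integrating $(\mu-\mu^3)'|v|^2$ by parts, we also find $1\le(2I_v+3)|\mu v|$. These three inequalities imply $R\le C(M)m^{1/2}$.

Hence, if $m<R^2/C(M)^2$, then $T$ is invertible and $\|T^{-1}\|\le1/M$ for all real $\gamma\le\lambda_{m+2}$. In particular $A_m+imR\Omega$ has no real eigenvalue in this range. The argument for (4.3) then gives $\operatorname{ind}A_m^{-1}T=1$.

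*Step 2.* We have the identity
$$A_m^{-1}(L_m-\gamma)=A_m^{-1}T\,\big[I-KA_m^{-1}+T^{-1}(A_m-\gamma)KA_m^{-1}\big].$$
Multiplication by $K$ is bounded on $H^2(S^2)$, so $\|(A_m-\gamma)KA_m^{-1}\|\le c$ for $0\le\gamma\le\lambda_{m+2}$. The operators $I-KA_m^{-1}$ with $m\ge2$ and $e_m\ne0$ are invertible and tend to $I$ as $m\to\infty$. Their inverses are thus uniformly bounded.

For $M$ large, depending only on $\Omega$, the bracket is therefore invertible and has the same index as $I-KA_m^{-1}$. The eigenvalues of $KA_m^{-1}$ in $(1,\infty)$ are those of $A_m^{-1/2}KA_m^{-1/2}$. Their number equals the number of negative eigenvalues of $A_m-K$. So this index is $\operatorname{sgn}e_m$, and we conclude by (4.3). ∎

### 4.3. Wavenumbers up to $e^{cR}$

**Lemma 4.2.** *Let $\Omega$ have a jump of order $p$. There are $c_4>0$ and $R_0$ such that, for $R\ge R_0$ and all real $m$ with $R\le m\le e^{c_4R}$, the operator $L_m$ has no eigenvalue in the real interval $[\frac32m^2,3m^2]$.*

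**Proof.** Suppose that $L_mv=Em^2v$ with $\frac32\le E\le3$ and $|v|=1$. Set
$$h=1/m,\qquad\eta=Rh\in[h,1],\qquad q=m^2A_m^{-1}v,$$
so that $|q|\le1$. We pass to the Mercator variable $y$, with $\mu=\tanh y$ and $d\mu=w\,dy$, where $w=1-\mu^2$. Primes now denote derivatives in $y$. The eigenvalue problem becomes
$$h^2v''=av-i\eta h^2w\Omega Kq,\qquad h^2q''=q-wv,\qquad a=1-Ew+i\eta w\Omega,\tag{4.4}$$
with $v,q\in H^1(\mathbb R)$. For $V=(v,hv',q,hq')^{\mathsf T}$ this reads
$$hV'=(M_0+h^2M_2)V,\qquad M_0=\begin{pmatrix}0&1&0&0\\a&0&0&0\\0&0&0&1\\-w&0&1&0\end{pmatrix},\tag{4.5}$$
where the only nonzero entry of $M_2$ is $(M_2)_{23}=-i\eta w\Omega K$. All estimates below are uniform in $E\in[\frac32,3]$ and $\eta\le1$. Note that $h\le1/R_0$ is small.

*Step 1. The eigenfunction is not small at the equator.* Multiply the two equations in (4.4) by $\bar v$ and $\bar q$, integrate, and take real parts. This gives $\|V\|_{L^2(\mathbb R)}\le c$. By (4.5) it follows that $\sup|V|^2\le c/h$.

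Hence, for a small fixed $c'$, at least half of $\int w|v|^2dy=1$ comes from the region $|y|\ge c'h$. Therefore $\int w|\Omega||v|^2dy\ge ch$. Now multiply the first equation in (4.4) by $(\operatorname{sgn}y)\bar v$ and take the imaginary part of the integral:
$$-2h^2\operatorname{Im}(v'\bar v)(0)=\eta\int w|\Omega||v|^2dy+O(\eta h^2).$$
We deduce that $|V(0)|^2\ge c\eta\ge ch$, and so
$$\sup_{\mathbb R}|V|\le ch^{-1}|V(0)|.\tag{4.6}$$

*Step 2. Diagonalization on each side of the equator.* Fix $y_0>0$ such that $w\ge\frac56$ on $[-y_0,y_0]$. On this interval $\operatorname{Re}a\le-\frac14$, and $M_0$ has the uniformly separated eigenvalues
$$\delta_1=-i\sqrt{-a},\qquad\delta_2=i\sqrt{-a},\qquad\delta_3=-1,\qquad\delta_4=1,$$
where $\sqrt{\cdot}$ is the principal root. The corresponding eigenvectors are
$$r_k=\Big(1,\ \delta_k,\ \frac w{1-a},\ \frac{\delta_kw}{1-a}\Big)^{\mathsf T}\quad(k=1,2),\qquad r_k=(0,0,1,\delta_k)^{\mathsf T}\quad(k=3,4).$$
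Let $\Theta=(r_1,\dots,r_4)$, $D_0=\operatorname{diag}(\delta_k)$ and $\delta=\delta_2-\delta_1$. The second row of $\Theta^{-1}$ is $l_2=(\frac12,\frac1\delta,0,0)$. Put $N_1=-\Theta^{-1}\Theta'$ and $N_2=\Theta^{-1}M_2\Theta$.

The coefficients are smooth on each of $[-y_0,0]$ and $[0,y_0]$. On each of these intervals, starting from $U_{-1}=0$ and $U_0=I$, we define matrices $U_j$ with zero diagonal and diagonal matrices $D_j$ by the usual WKB recursion
$$[D_0,U_j]-D_j=U_{j-1}'-N_1U_{j-1}-N_2U_{j-2}+\sum_{i=1}^{j-1}U_{j-i}D_i,\qquad j\ge1.\tag{4.7}$$
The substitution $V=\Theta\big(\sum_{j=0}^{p+2}h^jU_j\big)Z$ transforms (4.5) into
$$hZ'=\Big(\sum_{j=0}^{p+2}h^jD_j+O(h^{p+3})\Big)Z.$$

Let $Z^\pm=(z_1^\pm,\dots,z_4^\pm)^{\mathsf T}$ be the one-sided values of $Z$ at $0$. We multiply the eigenfunction by a constant so that $|Z^+|=1$. Then (4.6) gives $|Z|\le c/h$, and hence
$$z_k'=\big(h^{-1}\delta_k+O(1)\big)z_k+O(h^{p+1}),\qquad k=1,\dots,4 .$$
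Since $\operatorname{Re}\delta_2=\eta w\Omega/(2\operatorname{Re}\sqrt{-a})$, we have $h^{-1}(\operatorname{sgn}y)\operatorname{Re}\delta_2\ge cR|y|$. Thus $z_2$ decays as one approaches the equator from *either* side. Likewise $z_3$ decays as one approaches it from the left, and $z_4$ from the right, at the rate $h^{-1}\ge R$. Integrating from $\pm y_0$ to $0$, we obtain
$$|z_2^+|+|z_2^-|+|z_3^-|+|z_4^+|\le c\,\big(h^{-1}e^{-c''R}+h^{p+1}\big)\le ch^{p+1},\tag{4.8}$$
provided that $m\le e^{c_4R}$ with $c_4=c''/(p+2)$.

*Step 3. The reflection coefficient.* We write $\langle g\rangle=g(0+)-g(0-)$, and we say that $g$ has order $k$ if $\langle g^{(i)}\rangle=0$ for $i<k$. The matrices $M_0,\Theta,D_0$ have order $p$, the matrix $N_1$ has order $p-1$, and $M_2,N_2$ have order $p-2$. By induction in (4.7), $U_j$ and $D_j$ have order $p-j$ for $j\le p$. Since $V$ is continuous,
$$Z^--Z^+=h^p\langle U_p\rangle Z^++O(h^{p+1}).\tag{4.9}$$

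Let $s_j$ be the $(2,1)$ entry of $\langle U_j^{(p-j)}\rangle$. Differentiating $M_0r_1=\delta_1r_1$ shows that $(N_1)_{21}=\delta^{-1}l_2M_0'r_1$. Now differentiate (4.7) $p-j$ times and take the jump of the $(2,1)$ entry. On the right side, the only terms which can contribute are $U_{j-1}'$, the term $N_1$ when $j=1$, and the term $N_2$ when $j=2$. With all coefficients evaluated at $y=0$, we find
$$\delta s_1=-\delta^{-1}l_2\langle M_0^{(p)}\rangle r_1,\qquad\delta s_2=s_1-l_2\langle M_2^{(p-2)}\rangle r_1,\qquad\delta s_j=s_{j-1}\quad(3\le j\le p).$$

Recall that $-\Omega K=\frac{d^2}{d\mu^2}((1-\mu^2)\Omega)$ and $\mu=y+O(y^3)$. Hence $\langle M_0^{(p)}\rangle$ has a single nonzero entry, in position $(2,1)$, and $\langle M_2^{(p-2)}\rangle$ has a single nonzero entry, in position $(2,3)$. Both entries equal $2i\eta\varepsilon\,p!$. At $y=0$ the third component of $r_1$ is $1/E$, and $\delta^2=4(1-E)$. Therefore
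$$s_p=-\frac{2i\eta\varepsilon\,p!}{\delta^{p+2}}\Big(1+\frac{\delta^2}E\Big)=-\frac{2i\eta\varepsilon\,p!}{\delta^{p+2}}\cdot\frac{4-3E}E,\qquad|s_p|\ge c\eta=cRh.\tag{4.10}$$

*Step 4. Conclusion.* By (4.8) and the third row of (4.9), $z_3^+=O(h^p)$. All components of $Z^+$ except the first are thus $O(h^p)$, and $|z_1^+|\ge\frac12$. The second row of (4.9), together with (4.8), now gives $h^ps_pz_1^+=O(h^{p+1})$. In view of (4.10) this means that $R$ is bounded by a constant depending only on $\Omega$, which is false if $R_0$ is large. ∎

### 4.4. Excluded Degrees

For an integer $m\ge1$, the number of harmonics with wavenumber $m$ and degree at most $n$ is $(n-m+1)_+$. We say that a degree $n\ge0$ is *excluded* for $(\Omega,R)$ if the following holds: for every $\gamma\in[\lambda_n,\lambda_{n+1}]$ there is an integer $m\ge1$ such that $\gamma$ is not an eigenvalue of $L_m$ and
$$d_m(\gamma)-(n-m+1)_+\ \text{ is odd}.$$

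**Theorem 4.1.** *Let $\Omega$ be admissible and let $R$ be sufficiently large. Then every degree $n\le c_3R^2$ is excluded. If $\Omega$ has a jump, every degree $n\le e^{c_4R}$ is excluded.*

**Proof.** Let $\gamma\in[\lambda_n,\lambda_{n+1}]$. For $n\le c_3R^2$ we apply Lemma 4.1 in three cases.

- If $n\le2$, take $m=3$. Then $d_m(\gamma)$ is odd, whereas $(n-m+1)_+=0$.
- If $n\ge3$ and $e_n>0$, take $m=n$. Then $d_m(\gamma)$ is even, whereas $n-m+1=1$.
- If $n\ge3$ and $e_n\le0$, take $m=n-1$. Then $e_m<0$ and $d_m(\gamma)$ is odd, whereas $n-m+1=2$.

Now let $\Omega$ have a jump, let $c_3R^2<n\le e^{c_4R}$, and put $m_0=\lfloor n/\sqrt2\rfloor$. For $R$ large, every real $m\in[m_0,m_0+1]$ satisfies $R\le m\le n$ and $\frac32\le\gamma/m^2\le3$. By Lemma 4.2, $A_m^{-1}(L_m-\gamma)$ is invertible for all these $m$, so its index is constant. By (4.3), $d_{m_0}(\gamma)$ and $d_{m_0+1}(\gamma)$ have the same parity. The two corresponding values of $n-m+1$ have opposite parities, so either $m_0$ or $m_0+1$ has the required property. ∎

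## 5. The Sharp Order of the Dimension

We first relate an inertial manifold to the spectrum of $L$. For $C^1$ manifolds such a relation is classical (cf. [MSS]); we need it for Lipschitz manifolds.

The operator $L$ is sectorial with compact resolvent. If $\gamma$ is not the real part of an eigenvalue, let $\mathcal P_\gamma$ be the spectral projector for $\{\operatorname{Re}\lambda<\gamma\}$, and let $\mathcal E_\gamma\subset H$ be its finite dimensional range. Then [H, Chap. 1]
$$\|e^{-tL}(I-\mathcal P_\gamma)\|\le Ce^{-\gamma t},\qquad\|e^{tL}\mathcal P_\gamma\|\le Ce^{\gamma t},\qquad t\ge0.\tag{5.1}$$

**Lemma 5.1.** *Let $\mathcal M$ be a normally hyperbolic inertial manifold which, near $\zeta_*=R\bar\zeta$, is a Lipschitz graph over a subspace $\mathcal Y$. Let $\gamma\in(\alpha,\beta)$ not be the real part of an eigenvalue of $L$. Then the orthogonal projector onto $\mathcal Y$ maps $\mathcal E_\gamma$ isomorphically onto $\mathcal Y$.*

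**Proof.** *Step 1.* Let $y\in\mathcal Y$. For small $r>0$ let $\zeta_*+rv_r$ be the point of the graph for which $v_r$ projects to $y$. The $v_r$ are bounded.

Fix $t>0$. By (1.4) and invariance of domain, $S(t)(\mathcal M\cap\mathcal O)$ is a neighborhood of $\zeta_*$ in $\mathcal M$. So for small $r$ we can write $\zeta_*+rv_r=S(t)(\zeta_*+rx_r)$, with $|x_r|\le Ce^{\alpha t}|v_r|$. Differentiability of $S(t)$ gives $v_r=e^{-tL}x_r+o(1)$. By (5.1),
$$\limsup_{r\to0}|(I-\mathcal P_\gamma)v_r|\le Ce^{(\alpha-\gamma)t}|y|.$$
Since $t$ is arbitrary, the left side vanishes. A subsequence of $v_r$ therefore converges to an element of $\mathcal E_\gamma$ which projects to $y$.

*Step 2.* Let $v\in\mathcal E_\gamma$. Then $S(t)(\zeta_*+re^{tL}v)=\zeta_*+rv+o(r)$. By (1.5) and (5.1),
$$\limsup_{r\to0}r^{-1}\operatorname{dist}(\zeta_*+rv,\mathcal M)\le Ce^{(\gamma-\beta)t}|v|.$$
Again the left side vanishes. If $v\perp\mathcal Y$, the Lipschitz property of the graph bounds it from below by a positive multiple of $|v|$. Hence $v=0$. ∎

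Suppose that $\gamma>0$ and that $\mathcal E_\gamma$ and $P_nH$ have the same dimension in every wavenumber, that is,
$$d_0(\gamma)=n,\qquad d_m(\gamma)=(n-m+1)_+\quad\forall\,m\ge1.\tag{5.2}$$
On zonal functions with mean zero we have $L=A$, with simple eigenvalues $\lambda_1,\lambda_2,\dots$. The first equality in (5.2) thus forces $\gamma\in[\lambda_n,\lambda_{n+1}]$. Consequently *(5.2) cannot hold if $n$ is excluded.*

We first give the result for a single force.

**Theorem 5.1.** *Let $s\ge0$, and let $f=f_\Omega$, where $\Omega$ is the profile (4.2) with $p\ge s+4$. Then $f\in H^s$, and there is $c(s)>0$ such that the following holds for all sufficiently small $\nu$.*

(a) *For every $n\ge e^{c_2G_0}$ there is a normally hyperbolic inertial manifold which is a graph of degree $n$.*

(b) *For $0\le n\le e^{c(s)G_s}$ there is none.*

**Proof.** We have $f\in C^{p-3}\subset H^s$, and (a) is Theorem 3.1. For (b), let $R=\nu^{-2}=G_s/\|f\|_{H^s}$. If a graph of degree $n$ exists, Lemma 5.1 shows that $P_n:\mathcal E_\gamma\to P_nH$ is an isomorphism for some $\gamma>0$. This isomorphism commutes with the rotations about the polar axis, so (5.2) holds. By Theorem 4.1, $n>e^{c_4R}$. ∎

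We come to the main theorem, in which the manifolds are not required to be graphs over spherical harmonics. Recall that $N_s(G)$ is the least $N$ such that (1.1) has a normally hyperbolic inertial manifold of dimension $N$ for all $\nu$ and $f$ with $G_s\le G$.

**Theorem 5.2.** *There is an absolute constant $c$, and for each $s\ge0$ there is $c(s)>0$, such that*
$$e^{c(s)G}\le N_s(G)\le e^{cG}.$$
*The upper bound holds for all $G\ge1$, and the lower bound for all $G$ sufficiently large, depending on $s$.*

**Proof.** The upper bound follows from Theorem 3.1 with $n=\lceil e^{c_2G}\rceil$.

For the lower bound let $N=N_s(G)$. Take $\Omega$ as in Theorem 5.1, and put $\nu=1$ and $R_1=G/\|f_\Omega\|_{H^s}$. For each $R\in[0,R_1]$ the force $Rf_\Omega$ satisfies $G_s\le G$. By Lemma 5.1 there is $\gamma(R)>0$, not the real part of an eigenvalue, with $\dim\mathcal E_{\gamma(R)}=N$.

This subspace is the spectral subspace of the $N$ eigenvalues with the smallest real parts, and so it does not depend on the choice of $\gamma(R)$. The operator $L-A$ is of first order and is linear in $R$. Hence the corresponding projector is continuous in $R$ [Ka, Chap. IV]. It commutes with the rotations about the axis, so its rank in each wavenumber is constant on $[0,R_1]$.

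At $R=0$ the subspace is $P_nH$ for some $n$, and $N=n(n+2)$. Therefore (5.2) holds at $R=R_1$. Theorem 4.1 gives $n>e^{c_4R_1}$, which is the desired bound. ∎

**Remark 5.1.** The dimension of the attractor itself is at most of order $G_0^{2/3}(1+\log G_0)^{1/3}$ for large $G_0$ [I]. The exponential growth is thus the cost of enclosing it in a normally hyperbolic manifold. Our results do not rule out smaller invariant manifolds for which (1.4)–(1.5) fail. Nor do they rule out, for one individual force, a smaller manifold which is not a graph over the low harmonics.

## 6. Complementary Lower Bounds

### 6.1. Infinitely Differentiable Forces

Smoothness of the force does not restore a polynomial bound. Let $\mathcal X$ be the set of admissible $C^\infty$ profiles. It is a nonempty open subset of the Fréchet space of odd smooth functions on $[-1,1]$.

**Theorem 6.1.** *For every $\Omega$ in a dense $G_\delta$ subset of $\mathcal X$ there is a sequence of viscosities tending to zero along which, for $f=f_\Omega$, every normally hyperbolic inertial manifold that is a graph of some degree has dimension at least $\exp(cG_0/\log G_0)$.*

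**Proof.** Fix $R$ and $n$. The operator $A_m^{-1}(L_m-\gamma)$ is norm continuous in $(\Omega,\gamma)\in C^5\times\mathbb R$, and $[\lambda_n,\lambda_{n+1}]$ is compact. By (4.3), the profiles for which $n$ is excluded therefore form an open set in $C^5$.

For $k\ge2$ let $\mathcal X_k$ consist of those $\Omega\in\mathcal X$ for which, for some $R\ge k$, all degrees $n\le\exp(R/\log R)$ are excluded. This set is open. To see that it is dense, add $\varepsilon\mu|\mu|^{p-1}$ to a given $\Omega\in\mathcal X$, with $\varepsilon$ small. By Theorem 4.1 the new profile has the required property for some large $R$. Any odd polynomial sufficiently close to it in $C^{p-1}$ then belongs to $\mathcal X_k$. Since $p$ is arbitrarily large, $\mathcal X_k$ is dense in $\mathcal X$.

By Baire's theorem $\bigcap_k\mathcal X_k$ is dense. For $\Omega$ in this set we argue as in Theorem 5.1(b). ∎

### 6.2. Analytic Forces

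The force associated with $\Omega_0=\mu e^{-2\mu^2}$ is real analytic. Lemma 4.2 does not apply to it, but the first assertion of Theorem 4.1 does. The proof of Theorem 5.1(b) then gives $n>c_3\nu^{-4}$ for small $\nu$. Hence, for this force, every normally hyperbolic inertial manifold that is a graph of some degree has dimension
$$N\ge c\,G_0^4 .$$
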